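\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\clx}{\mathcal{X}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Iso}{Iso}

\title{CCR flows over arbitrary semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the CCR flows associated to isometric representations of an arbitrary semigroup, up to conjugacy and up to cocycle conjugacy. Every isometric representation is the direct sum of a continuous part and a family of atoms. For pure representations of an Ore semigroup, two CCR flows are cocycle conjugate if and only if the continuous parts are unitarily equivalent and the isotropy representations of corresponding atoms have unitarily equivalent second quantisations. This extends the known results for cones and Lie semigroups, and determines the Ore semigroups over which the CCR functor is injective. Over a cone in $\mathbb{R}^{d}$, $d\geq 2$, a CCR flow is determined by $d+1$ suitable endomorphisms, and this number is optimal.
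\end{abstract}
\noindent {\bf AMS Classification No. :} {Primary 46L55; Secondary 46L99.}

\tableofcontents

\section{Introduction}

CCR flows are the basic examples in the theory of $E_0$-semigroups of Powers and Arveson \cite{Arveson}. They arise from semigroups of isometries by second quantisation, and our problem is to find out how much of the isometries survives this process. We first fix notation and recall what is known. We then state the results and describe the method.

Hilbert spaces are complex and separable, and inner products are linear in the second variable. The symmetric Fock space of $\clh$ is $\Gamma(\clh)$, with exponential vectors $e(u)$, vacuum $e(0)$ and Weyl operators $W(u)$. The second quantisation of a unitary $U$ is $\Gamma(U)$. We identify $\Gamma(\clh_1\oplus\clh_2)$ with $\Gamma(\clh_1)\otimes\Gamma(\clh_2)$; see \cite{KRP}. An isometry $S:\clh\to\clh_1$ thus identifies $\Gamma(\clh_1)$ with $\Gamma(\clh)\otimes\Gamma(\Ker S^{*})$. The map $X\mapsto X\otimes 1$ is then the unique normal $*$-homomorphism
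\[
\alpha_{S}:B(\Gamma(\clh))\to B(\Gamma(\clh_1))\quad\textrm{with}\quad \alpha_S(W(u))=W(Su).
\]

Let $P$ be a semigroup. We call $P$ \emph{Ore} if $xP\cap yP\neq\emptyset$ for all $x,y\in P$. No cancellation law is assumed, and every abelian semigroup is Ore. An \emph{isometric representation} of $P$ is a family $V=\{V_x\}_{x\in P}$ of isometries on a non-zero Hilbert space $\clh$ with $V_xV_y=V_{xy}$. It is \emph{pure} if $\bigcap_{x}V_x\clh=\{0\}$. Its \emph{CCR flow} is $\alpha^{V}:=\{\alpha_{V_x}\}_{x\in P}$.

Two CCR flows $\alpha$ and $\alpha'$ are \emph{cocycle conjugate} if there are a unitary $Z:\Gamma(\clh)\to\Gamma(\clh')$ and unitaries $U_x$ on $\Gamma(\clh)$ such that
\begin{equation}
\label{cocycle}
U_{xy}=U_x\alpha_x(U_y),\qquad \alpha'_x\circ\Ad(Z)=\Ad(ZU_x)\circ\alpha_x .
\end{equation}
They are \emph{conjugate} if one can take $U_x=1$ for all $x$. We impose no continuity on the cocycle; this point is discussed after Theorem \ref{main}.

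Let $P\subset\mathbb{R}^{d}$ be a pointed, spanning, closed convex cone. A \emph{$P$-module} is a non-empty proper closed set $A$ with $A+P\subset A$. For $1\leq k\leq\infty$, let $V^{(A,k)}$ be the representation of $P$ by translations on $L^{2}(A)\otimes\mathbb{C}^{k}$, where $\mathbb{C}^{\infty}:=\ell^{2}$, and let $\alpha^{(A,k)}$ be its CCR flow. Arjunan and Sundar \cite[Theorem 1.2]{AS} proved that $\alpha^{(A_1,k_1)}$ and $\alpha^{(A_2,k_2)}$ are cocycle conjugate if and only if they are conjugate, if and only if $A_2$ is a translate of $A_1$ and $k_1=k_2$. The case $d=1$ is due to Arveson.

Sundar \cite[Theorem 5.2]{Sundar} then showed that, over a cone, the cocycle conjugacy class of $\alpha^{V}$ determines every strongly continuous pure $V$ up to unitary equivalence. One says that \emph{the CCR functor is injective}. Srinivasan \cite{Srinivasan} gave a short proof and also treated CAR flows. The most general result known to us is that of Sarkar and Sundar \cite[Theorem 5.1]{SS}. They prove injectivity when $P$ is a Lie semigroup with dense interior in a connected Lie group $G=PP^{-1}=P^{-1}P$.

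These proofs of injectivity go through the one-parameter subsemigroups of $P$. A general semigroup has none, and injectivity can fail: over $\mathbb{N}$, the unilateral shifts of all multiplicities have conjugate CCR flows. We identify exactly what is lost.

Let $V$ be an isometric representation of $P$ on $\clh$. A \emph{word} is a finite string $w$ in the letters $x$ and $x^{*}$, $x\in P$. Let $V(w)$ be the corresponding product of the operators $V_x$ and $V_x^{*}$. For a set $\chi$ of words, put
\[
\clh_{\chi}:=\{\xi\in\clh:\ \|V(w)\xi\|=\|\xi\| \textrm{ for } w\in\chi,\ \ V(w)\xi=0\textrm{ for }w\notin\chi\}.
\]
These are mutually orthogonal closed subspaces. If $\clh_\chi\neq\{0\}$, we call it an \emph{atom} with \emph{label} $\chi$. The orthogonal complement of all the atoms reduces $V$, and the restriction of $V$ to it is the \emph{continuous part} of $V$. The words $w$ with $V(w)\clh_\chi=\clh_\chi$ form a set $L_\chi$ which depends only on the label (Lemma \ref{atoms}). The unitaries $\pi_\chi(w):=V(w)|_{\clh_\chi}$, $w\in L_\chi$, form the \emph{isotropy representation} of the atom.

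\begin{dfn}
\label{Fock equivalence}
We say that $V$ and $V'$ are Fock equivalent if
\begin{enumerate}
\item[(F1)] their continuous parts are unitarily equivalent, and
\item[(F2)] their atoms have the same labels, and for each such label $\chi$ the families $\{\Gamma(\pi_\chi(w))\}_{w\in L_\chi}$ and $\{\Gamma(\pi'_\chi(w))\}_{w\in L_\chi}$ are unitarily equivalent.
\end{enumerate}
\end{dfn}

This definition makes sense for any diagram of Hilbert spaces and isometries (see Section 2). One such diagram is the \emph{kernel diagram} of $V$. It consists of the spaces $\clk_x:=\Ker V_x^{*}$, the inclusions $\clk_x\to\clk_{xy}$ and the isometries $V_x:\clk_y\to\clk_{xy}$. Note that $\clk_{xy}=\clk_x\oplus V_x\clk_y$. Here is our main theorem.

\begin{thm}
\label{main}
Let $V$ and $V'$ be isometric representations of a semigroup $P$. If $P$ is Ore and $V,V'$ are pure, then the following are equivalent.
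\begin{enumerate}
\item[(1)] The CCR flows $\alpha^{V}$ and $\alpha^{V'}$ are conjugate.
\item[(2)] The CCR flows $\alpha^{V}$ and $\alpha^{V'}$ are cocycle conjugate.
\item[(3)] The representations $V$ and $V'$ are Fock equivalent.
\end{enumerate}
For arbitrary $P$, $V$ and $V'$, condition $(1)$ is still equivalent to $(3)$, while $(2)$ holds if and only if the kernel diagrams of $V$ and $V'$ are Fock equivalent.
\end{thm}

Over a topological semigroup one usually requires cocycles to be strongly continuous. That relation lies between $(1)$ and $(2)$, so for pure representations of Ore semigroups it is also equivalent to $(3)$. In the remaining cases we do not claim that the cocycle we construct is continuous.

Theorem \ref{main} gives a necessary and sufficient condition for injectivity.

\begin{thm}
\label{criterion}
Let $P$ be a topological Ore semigroup. The following are equivalent.
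\begin{enumerate}
\item[(1)] Strongly continuous pure isometric representations of $P$ with cocycle conjugate CCR flows are unitarily equivalent.
\item[(2)] No strongly continuous pure isometric representation of $P$ has an atom.
\item[(3)] Whenever $P$ acts on a countable set by injections, with locally constant orbit maps, it acts by bijections.
\end{enumerate}
These conditions hold if $P$ is connected. If $P$ is a subsemigroup with non-empty interior of a second countable locally compact group $G=PP^{-1}=P^{-1}P$, then they hold if and only if $P$ meets every connected component of $G$.
\end{thm}

Lie semigroups are connected, so this contains the injectivity theorems quoted above. It also applies to semigroups such as $\{0\}\cup[1,\infty)$, which have no non-trivial one-parameter subsemigroup.

The theorem of Arjunan and Sundar is the case of a cone in the next result. Modules are defined as before, and $G_A:=\{z\in G:A+z=A\}$.

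\begin{thm}
\label{modules}
Let $G$ be a second countable locally compact abelian group. Let $P\ni 0$ be a closed subsemigroup with dense interior and $P-P=G$. Then $\alpha^{(A_1,k_1)}$ and $\alpha^{(A_2,k_2)}$ are conjugate, or equivalently cocycle conjugate, if and only if $A_2$ is a translate of $A_1$ and either $k_1=k_2$ or $G_{A_1}$ is open.
\end{thm}

Over a cone, a small part of the flow already carries the whole invariant.

\begin{thm}
\label{finitely many}
Let $P\subset\mathbb{R}^{d}$, $d\geq 2$, be a pointed, spanning, closed convex cone, and let $S\subset P$ be a subsemigroup.
\begin{enumerate}
\item[(1)] Suppose $S-S$ is dense in $\mathbb{R}^{d}$. If $V,V'$ are strongly continuous pure isometric representations of $P$ whose CCR flows have cocycle conjugate restrictions to $S$, then $V$ and $V'$ are unitarily equivalent.
\item[(2)] Suppose $S-S$ is not dense. Then there are $P$-modules $A,B$, not translates of each other, such that $\alpha^{(A,1)}$ and $\alpha^{(B,1)}$ have conjugate restrictions to $S$.
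\end{enumerate}
The first case occurs for some $S$ with $d+1$ generators and for no $S$ with $d$ generators.
\end{thm}

Let us explain the method. An isomorphism of CCR flows gives unitaries $\theta$ between Fock spaces which split as tensor products in many ways. We study the holomorphic kernel $\langle e(v)|\theta e(u)\rangle$. Each splitting gives a projection in the centre, in the sense of Harrison \cite{Harrison}, of the third derivatives of the logarithm of this kernel. The centre is commutative, and boundedness of the derivatives forces these projections to generate an atomic algebra. So the third derivatives vanish on the continuous part, where the mixed second derivative is then a constant intertwiner. On the atoms we obtain an equivalence up to phases, and we show that the phases can always be removed.

The principle that too many factorisations force Gaussian behaviour is that of the Darmois--Skitovich theorem. For bosonic states with finitely many modes, see \cite{Springer,Cuesta,ZZ}. Diffuse Boolean algebras of tensor factorisations were studied by Araki and Woods \cite{AW}. Centres are used to decompose functions of finitely many variables in \cite{HLXY}.

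Section 2 deals with the atoms and Section 3 with the continuous part. Theorem \ref{main} is proved in Section 4, and the other three theorems in Section 5.

\section{Atoms and their isotropy}

To treat conjugacy and cocycle conjugacy together, we fix a directed graph $Q$ of any cardinality. A \emph{diagram} $\rho$ assigns a Hilbert space $\clh_i$, possibly zero, to each vertex $i$, and an isometry $\rho(s):\clh_i\to\clh_j$ to each arrow $s:i\to j$. The \emph{letters} are the arrows $s:i\to j$ and their formal reverses $s^{*}:j\to i$. We put $\rho(s^{*}):=\rho(s)^{*}$. A \emph{word} is a composable string $w=t_n\cdots t_1$ of letters, $n\geq 0$, in which $t_1$ acts first. The contraction $\rho(w)$ and the reversed word $w^{*}$ are defined in the obvious way. An isometric representation of $P$ is a diagram over the graph with one vertex and with $P$ as its set of arrows.

A \emph{morphism} $B:\rho\to\rho'$ is a family of bounded operators $B_i:\clh_i\to\clh'_i$ with $B_j\rho(t)=\rho'(t)B_i$ for every letter $t:i\to j$. We write $\rho\preceq\rho'$ if there is a morphism consisting of isometries, and $\rho\cong\rho'$ if there is one consisting of unitaries. We use two standard facts.
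\begin{enumerate}
\item[(a)] If there is a morphism with every $B_i$ injective, then $\rho\preceq\rho'$. Indeed, $B^{*}$ and $|B|$ are morphisms, and hence so is the isometric part of the polar decomposition of $B$.
\item[(b)] If $\rho\preceq\rho'$ and $\rho'\preceq\rho$, then $\rho\cong\rho'$. This is the Schr\"oder--Bernstein theorem for projections in the von Neumann algebra of uniformly bounded endomorphisms of $\rho\oplus\rho'$.
\end{enumerate}

For a word $w$ starting at $i$, let
\[
\Iso\rho(w):=\{\xi\in\clh_i:\|\rho(w)\xi\|=\|\xi\|\}=\Ker\big(1-\rho(w)^{*}\rho(w)\big).
\]
For a set $\chi$ of words starting at $i$, let
\begin{equation}
\label{atom}
\clh_\chi:=\bigcap_{w\in\chi}\Iso\rho(w)\ \cap\ \bigcap_{w\notin\chi}\Ker\rho(w).
\end{equation}
These are joint eigenspaces of the positive operators $\rho(w)^{*}\rho(w)$, so they are mutually orthogonal. The non-zero ones are the atoms at $i$. The label of an atom contains every arrow starting at $i$. If it contains $w'w$, then it contains $w$, because $\rho(w')$ is a contraction. For $w\in\chi$, put $w\chi:=\{w':w'w\in\chi\}$.

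\begin{lmma}
\label{atoms}
Let $\clh_\chi$ be an atom and let $w\in\chi$. Then $\rho(w)$ maps $\clh_\chi$ unitarily onto $\clh_{w\chi}$. Moreover $w^{*}\in w\chi$ and $w^{*}(w\chi)=\chi$.
\end{lmma}
\textit{Proof.} By the definitions, $\rho(w)$ maps $\clh_\chi$ isometrically into $\clh_{w\chi}$. Take $0\neq\xi\in\clh_\chi$. Since $\rho(w^{*})\rho(w)\xi=\xi$, we have $w^{*}\in w\chi$ and $\xi\in\clh_{w^{*}(w\chi)}$. Hence $w^{*}(w\chi)=\chi$. So $\rho(w^{*})$ maps $\clh_{w\chi}$ isometrically into $\clh_\chi$, and $\rho(w)\rho(w^{*})$ is the identity on $\clh_{w\chi}$. \hfill $\Box$

Let $\clh_i^{a}$ be the direct sum of the atoms at $i$, and let $\clh_i^{c}:=\clh_i\ominus\clh_i^{a}$. By Lemma \ref{atoms} the spaces $\clh^{a}_i$ are invariant under all letters, and hence so are the spaces $\clh_i^{c}$. The latter form the continuous part $\rho^{c}$, which has no atoms. Put $L_\chi:=\{w\in\chi:w\chi=\chi\}$ and $\pi_\chi(w):=\rho(w)|_{\clh_\chi}$ for $w\in L_\chi$. Definition \ref{Fock equivalence} now applies word for word to diagrams.

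\begin{dfn}
A Fock isomorphism from $\rho$ to $\rho'$ is a family of unitaries $\theta_i:\Gamma(\clh_i)\to\Gamma(\clh'_i)$ such that
\[
\Ad(\theta_j)\circ\alpha_{\rho(s)}=\alpha_{\rho'(s)}\circ\Ad(\theta_i)
\]
for every arrow $s:i\to j$.
\end{dfn}

We do not assume that $\theta_i$ preserves the vacuum. The next lemma allows us to correct this on the atoms.

\begin{lmma}
\label{phases}
Let $\pi$ and $\pi'$ be families of unitaries on $E$ and $E'$, indexed by a set $L$, and let $\omega:L\to\mathbb{T}$. If $\Gamma(\pi)\cong\omega\Gamma(\pi')$, then there is a vacuum preserving unitary which intertwines $\Gamma(\pi)$ and $\Gamma(\pi')$.
\end{lmma}
\textit{Proof.} The vacuum of $\Gamma(E')$ yields a non-zero $f\in\Gamma(E)$ with $\Gamma(\pi(w))f=\omega(w)f$ for all $w\in L$. Since $\Gamma(\pi(w))$ preserves degrees, we may take $f$ homogeneous, say of degree $m$. For $\xi$ of degree $n$, let $M\xi$ be the symmetrisation of $f\otimes\xi$. This defines an operator $M$ on $\Gamma(E)$ with $\|M\|\leq\|f\|$. It is injective, because
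\[
\langle M\xi|v^{\otimes(m+n)}\rangle=\langle f|v^{\otimes m}\rangle\,\langle \xi|v^{\otimes n}\rangle
\]
and a product of non-zero polynomials in $v$ is non-zero. Also $\Gamma(\pi(w))M=\omega(w)M\Gamma(\pi(w))$.

By (a), $\omega\Gamma(\pi)\preceq\Gamma(\pi)$. Therefore $\Gamma(\pi)\preceq\overline{\omega}\,\Gamma(\pi)\cong\Gamma(\pi')$. By symmetry and (b), $\Gamma(\pi)\cong\Gamma(\pi')$. An intertwining unitary sends the vacuum to a unit vector fixed by $\Gamma(\pi')$. Compose it with a unitary which takes this vector to the vacuum and is the identity on the orthogonal complement of the space of fixed vectors. \hfill $\Box$

\begin{ppsn}
\label{F2}
If there is a Fock isomorphism from $\rho$ to $\rho'$, then (F2) holds.
\end{ppsn}
\textit{Proof.} For a closed subspace $E$, let $\clr(E):=\{W(u):u\in E\}''=B(\Gamma(E))\otimes 1$. Then $\clr(E)'=\clr(E^{\perp})$, and $\clr$ takes closed spans to joins. Hence it also preserves arbitrary intersections. For an isometry $S$ we have
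\[
\alpha_S(\clr(E))=\clr(SE),\qquad \alpha_S^{-1}(\clr(E))=\clr(S^{-1}E),
\]
where $S^{-1}E$ is the inverse image. The second formula follows from the first and the statement about intersections.

Say that $E\subset\clh_i$ and $E'\subset\clh'_i$ are \emph{matched} if $\theta_i\clr(E)\theta_i^{*}=\clr(E')$. Matched pairs are stable under orthogonal complements, closed spans and intersections, and under images and inverse images by the pair $\rho(s),\rho'(s)$. For an arrow $s$ we have
\begin{align*}
\Ker\rho(ws)&=\rho(s)^{-1}\Ker\rho(w), & \Iso\rho(ws)&=\rho(s)^{-1}\Iso\rho(w),\\
\Ker\rho(ws^{*})&=\Ker\rho(s)^{*}\oplus\rho(s)\Ker\rho(w), & \Iso\rho(ws^{*})&=\rho(s)\Iso\rho(w).
\end{align*}
By induction on the length of $w$, the spaces $\Ker\rho(w)$ and $\Iso\rho(w)$ are matched with $\Ker\rho'(w)$ and $\Iso\rho'(w)$. By Eq.~\ref{atom}, $\clh_\chi$ is matched with $\clh'_\chi$. Thus $\Ad(\theta_i)$ restricts to an isomorphism $\phi_\chi:B(\Gamma(\clh_\chi))\to B(\Gamma(\clh'_\chi))$. In particular, $\rho$ and $\rho'$ have the same labels of atoms.

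We claim that for such a label $\chi$ and every $w\in\chi$,
\begin{equation}
\label{equivariance}
\phi_{w\chi}\circ\Ad\Gamma(\rho(w)|_{\clh_\chi})=\Ad\Gamma(\rho'(w)|_{\clh'_\chi})\circ\phi_\chi .
\end{equation}
For an arrow $w=s$, this is the defining relation of $\theta$ restricted to $\clr(\clh_\chi)$. For $w=s^{*}$, apply the case of $s$ to the label $s^{*}\chi$ and take inverses. The general case follows by composition.

The isomorphism $\phi_\chi$ is implemented by a unitary. By Eq.~\ref{equivariance}, this unitary intertwines $\Gamma(\pi_\chi(w))$ and $\Gamma(\pi'_\chi(w))$ up to a phase, for each $w\in L_\chi$. Now apply Lemma \ref{phases}. \hfill $\Box$

\begin{ppsn}
\label{construction}
If $\rho$ and $\rho'$ are Fock equivalent, then there is a vacuum preserving Fock isomorphism from $\rho$ to $\rho'$.
\end{ppsn}
\textit{Proof.} By Lemma \ref{atoms}, the relation $\chi\sim w\chi$ $(w\in\chi)$ is an equivalence relation on the common set of labels. Choose a label $\chi_0$ in each class. By (F2) and Lemma \ref{phases}, there is a vacuum preserving unitary $\tau_{\chi_0}$ which intertwines $\Gamma(\pi_{\chi_0})$ and $\Gamma(\pi'_{\chi_0})$. For $\chi=w\chi_0$, put
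\[
\tau_\chi:=\Gamma(\rho'(w)|_{\clh'_{\chi_0}})\,\tau_{\chi_0}\,\Gamma(\rho(w)|_{\clh_{\chi_0}})^{*}.
\]
If also $\chi=w_1\chi_0$, then $w_1^{*}w\in L_{\chi_0}$. So $\tau_\chi$ does not depend on $w$. Consequently, for every arrow $s\in\chi$,
\begin{equation}
\label{tau}
\tau_{s\chi}\,\Gamma(\rho(s)|_{\clh_\chi})=\Gamma(\rho'(s)|_{\clh'_\chi})\,\tau_\chi .
\end{equation}

Let $\Lambda:\rho^{c}\to\rho'^{c}$ be a unitary morphism. We have $\Gamma(\clh_i)=\Gamma(\clh_i^{c})\otimes\bigotimes_\chi\Gamma(\clh_\chi)$, where $\chi$ runs over the countably many labels at $i$ and the product is taken with respect to the vacua. Each $\tau_\chi$ preserves the vacuum, so $\theta_i:=\Gamma(\Lambda_i)\otimes\bigotimes_\chi\tau_\chi$ is a well defined vacuum preserving unitary. The relation required of a Fock isomorphism holds on $\clr(\clh_i^{c})$ because $\Lambda$ is a morphism, and on each $\clr(\clh_\chi)$ by Eq.~\ref{tau}. These algebras generate $B(\Gamma(\clh_i))$. \hfill $\Box$

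\section{The continuous part}

Fix a Fock isomorphism $\theta$ from $\rho$ to $\rho'$. The aim of this section is to deduce (F1).

Let $X_i:=\overline{\clh'_i}\oplus\clh_i$, where the bar denotes the conjugate Hilbert space. The isometries $\sigma(s):=\rho'(s)\oplus\rho(s)$ form a diagram on the spaces $X_i$. Its atoms are the non-zero spaces $\overline{\clh'_\chi}\oplus\clh_\chi$, so $0\oplus\clh_i^{c}\subset X_i^{c}$. The function
\[
\Theta_i(v,u):=\langle e(v)|\theta_ie(u)\rangle
\]
is holomorphic on $X_i$ and is not identically zero. The open set $O_i:=\{\Theta_i\neq 0\}$ is connected, since $\Theta_i$ has a discrete zero set on the complex line through any two points of $O_i$. For $z\in O_i$ and $m\geq 1$, let $D^{m}_i(z)$ be the $m$-th derivative at $z$ of a local branch of $\log\Theta_i$. It is a bounded symmetric $m$-linear form on $X_i$, independent of the branch.

\begin{lmma}
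\label{factorisation}
Let $s:i\to j$ be an arrow and write $S=\sigma(s)$. Then $S^{*}O_j=O_i$. For $z\in O_j$, $a\in X_i$ and $b_2,\ldots,b_m\in X_j$,
\begin{equation}
\label{derivatives}
D^{m}_j(z)(Sa,b_2,\ldots,b_m)=D^{m}_i(S^{*}z)(a,S^{*}b_2,\ldots,S^{*}b_m).
\end{equation}
\end{lmma}
\textit{Proof.} Identify $\Gamma(\clh_j)$ with $\Gamma(\clh_i)\otimes\Gamma(\Ker\rho(s)^{*})$, and similarly for $\rho'$. The unitary $(\theta_i^{*}\otimes 1)\theta_j$ intertwines the two actions of $B(\Gamma(\clh_i))$ on the first factor. Hence $\theta_j=\theta_i\otimes\eta$ for some unitary $\eta$. Taking matrix coefficients between exponential vectors, we get
\[
\Theta_j(z)=\Theta_i(S^{*}z)\,\Xi\big((1-SS^{*})z\big),
\]
where $\Xi$ is a non-zero holomorphic function on $\Ker S^{*}$. This gives $S^{*}O_j=O_i$. The second factor is constant in the direction $Sa$, so Eq.~\ref{derivatives} follows from the chain rule. \hfill $\Box$

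The first part of the next lemma is Harrison's observation \cite{Harrison}.

\begin{lmma}
\label{centre}
Let $\clt$ be a set of bounded symmetric trilinear forms on a Hilbert space $Y$. Suppose that $a=0$ is the only vector with $T(a,\cdot,\cdot)=0$ for all $T\in\clt$. Let
\[
C:=\{R\in B(Y):\ T(Ra,b,c)=T(a,Rb,c)\textrm{ for all }T\in\clt \textrm{ and } a,b,c\in Y\}.
\]
\begin{enumerate}
\item[(1)] The set $C$ is a strongly closed, commutative, unital algebra.
\item[(2)] If $M\subset C$ is a von Neumann algebra on $Y$, then the minimal projections of $M$ sum to $1$.
\end{enumerate}
\end{lmma}
\textit{Proof.} By symmetry, an element of $C$ may be moved from any argument of $T$ to any other. So, for $R,R'\in C$,
\begin{align*}
T(RR'a,b,c)&=T(R'a,Rb,c)=T(a,Rb,R'c)\\
&=T(Ra,b,R'c)=T(R'Ra,b,c).
\end{align*}
Hence $RR'=R'R$. Since $T(RR'a,b,c)=T(a,R'Rb,c)$, it follows that $RR'\in C$. The rest of $(1)$ is clear.

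Let $f$ be the complement of the sum of the minimal projections of the abelian algebra $M$. Let $a\in fY$ and $\epsilon>0$. As $fM$ has no minimal projections, we can write $f=f_1+\cdots+f_n$ with mutually orthogonal projections $f_k\in M$ such that $\|f_ka\|\leq\epsilon$. For $T\in\clt$ and $b,c\in Y$,
\begin{align*}
|T(a,b,c)|&=\Big|\sum_{k}T(f_k^{3}a,b,c)\Big|=\Big|\sum_kT(f_ka,f_kb,f_kc)\Big|\\
&\leq\epsilon\|T\|\sum_k\|f_kb\|\,\|f_kc\|\leq\epsilon\|T\|\,\|b\|\,\|c\|.
\end{align*}
Thus $T(a,\cdot,\cdot)=0$ for all $T$, and so $a=0$. Therefore $f=0$. \hfill $\Box$

\begin{ppsn}
\label{third derivative}
We have $D^{3}_i(z)(a,\cdot,\cdot)=0$ for every $a\in X_i^{c}$ and $z\in O_i$.
\end{ppsn}
\textit{Proof.} Let $N_i$ be the closed subspace of those $a\in X_i$ with $D^{3}_i(z)(a,\cdot,\cdot)=0$ for all $z\in O_i$. Let $s:i\to j$ be an arrow. Eq.~\ref{derivatives} shows that $\sigma(s)N_i\subset N_j$. If $b\in N_j$, $a,c\in X_i$ and $z\in O_j$, then
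\[
D^{3}_i(\sigma(s)^{*}z)(a,\sigma(s)^{*}b,c)=D^{3}_j(z)(\sigma(s)a,b,\sigma(s)c)=0.
\]
Since $\sigma(s)^{*}O_j=O_i$, we get $\sigma(s)^{*}N_j\subset N_i$. Hence the spaces $Y_i:=N_i^{\perp}$ are invariant under all letters.

Let $\clt_i$ be the set of restrictions to $Y_i$ of the forms $D^{3}_i(z)$, $z\in O_i$. It satisfies the hypothesis of Lemma \ref{centre}. Let $C_i$ be the corresponding algebra.

Fix an arrow $s:i\to j$, and let $S:Y_i\to Y_j$ be the restriction of $\sigma(s)$. By Lemma \ref{factorisation}, every $T\in\clt_j$ and every $T'\in\clt_i$ belongs to a pair $(T,T')\in\clt_j\times\clt_i$ satisfying
\[
T(Sa,b,c)=T'(a,S^{*}b,S^{*}c).
\]
For such a pair and $R\in C_i$,
\begin{align*}
T(SRS^{*}a,b,c)&=T'(RS^{*}a,S^{*}b,S^{*}c)\\
&=T'(S^{*}a,RS^{*}b,S^{*}c)=T(a,SRS^{*}b,c).
\end{align*}
Thus $SC_iS^{*}\subset C_j$, and in particular $SS^{*}\in C_j$. For $R\in C_j$,
\[
T'(S^{*}RSa,b,c)=T(RSa,Sb,Sc)=T(Sa,RSb,Sc)=T'(a,S^{*}RSb,c).
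\]
Thus $S^{*}C_jS\subset C_i$. Both maps take orthogonal projections to orthogonal projections. This is clear for the first. It holds for the second because $C_j$ is commutative, so that its elements commute with $SS^{*}$.

By induction on the length of a word $w$ starting at $i$, the restriction of $\sigma(w)^{*}\sigma(w)$ to $Y_i$ is therefore a projection in $C_i$. These projections generate a von Neumann algebra contained in $C_i$. By Lemma \ref{centre}, $Y_i$ is spanned by the ranges of its minimal projections. On each such range, every $\sigma(w)^{*}\sigma(w)$ is $0$ or $1$, so the range lies in an atom. Hence $Y_i\subset X_i^{a}$, that is, $X_i^{c}\subset N_i$. \hfill $\Box$

\begin{ppsn}
\label{F1}
The diagrams $\rho^{c}$ and $\rho'^{c}$ are unitarily equivalent.
\end{ppsn}
\textit{Proof.} Since $O_i$ is connected, Proposition \ref{third derivative} shows that $D^{2}_i(z)(a,b)$ is independent of $z\in O_i$ when $a\in X_i^{c}$ and $b\in X_i$. So there is a bounded linear operator $B_i:\clh_i^{c}\to\clh'_i$ with
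\[
\langle v|B_iu\rangle=D^{2}_i(z)\big((0,u),(v,0)\big)\qquad(u\in\clh_i^{c},\ v\in\clh'_i,\ z\in O_i).
\]
Let $s:i\to j$ be an arrow. Eq.~\ref{derivatives} with $m=2$ and $a=(0,u)$ gives $B_j\rho(s)=\rho'(s)B_i$ on $\clh_i^{c}$. With $a=(v,0)$ it gives $\rho'(s)^{*}B_j=B_i\rho(s)^{*}$ on $\clh_j^{c}$. Thus $B:\rho^{c}\to\rho'$ is a morphism. Its adjoint maps $\clh'_\chi$ into $\clh_\chi\cap\clh_i^{c}=\{0\}$. Hence $B$ takes its values in $\rho'^{c}$.

We show that $B_i$ is injective. Suppose $B_iu=0$. Regard $u$ as a one-particle vector, and put
\[
F_0(v):=\langle e(v)|\theta_ie(0)\rangle,\qquad F_1(v):=\langle e(v)|\theta_iu\rangle .
\]
The set $\{F_0\neq 0\}$ is non-empty, open and connected. On it we have $F_1(v)/F_0(v)=D^{1}_i(v,0)(0,u)$. The derivative of this function in a direction $v'$ is $\langle v'|B_iu\rangle=0$. By analyticity, $F_1=cF_0$ everywhere for a constant $c$. So $\theta_iu=c\,\theta_ie(0)$, and $u=c\,e(0)$. As $u\perp e(0)$, we get $u=0$.

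By (a), $\rho^{c}\preceq\rho'^{c}$. The same argument applies to the Fock isomorphism $\{\theta_i^{*}\}$, and (b) completes the proof. \hfill $\Box$

\section{Proof of the main theorem}

Propositions \ref{F2}, \ref{construction} and \ref{F1} give the following.

\begin{thm}
\label{diagrams}
For two diagrams of isometries over the same graph, the following are equivalent.
\begin{enumerate}
\item[(1)] There is a Fock isomorphism between them.
\item[(2)] There is a vacuum preserving Fock isomorphism between them.
\item[(3)] They are Fock equivalent.
\end{enumerate}
\end{thm}

\textit{Proof of Theorem \ref{main}.} Write $\alpha=\alpha^{V}$ and $\alpha'=\alpha^{V'}$. A conjugacy is exactly a Fock isomorphism over the graph with one vertex and arrows $P$. So $(1)$ and $(3)$ are equivalent by Theorem \ref{diagrams}, for all $P$, $V$ and $V'$.

Suppose $(2)$ holds, with $Z$ and $U_x$ as in Eq.~\ref{cocycle}. The isomorphism $\Phi_x:=\Ad(ZU_x)$ maps the range of $\alpha_x$ onto the range of $\alpha'_x$. Passing to commutants, it maps $\clr(\clk_x)$ onto $\clr(\clk'_x)$. Let $\theta_x:\Gamma(\clk_x)\to\Gamma(\clk'_x)$ be a unitary implementing this restriction. If $X\in\clr(\clk_x)$, then $X$ commutes with $\alpha_x(U_y)$, and so $\Phi_{xy}(X)=\Phi_x(X)$. If $X\in\clr(\clk_y)$, then
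\[
\Phi_{xy}(\alpha_x(X))=\Phi_x\big(\alpha_x(U_yXU_y^{*})\big)=\alpha'_x(\Phi_y(X)).
\]
Thus $\{\theta_x\}$ is a Fock isomorphism of the kernel diagrams, which are therefore Fock equivalent.

Conversely, suppose that the kernel diagrams are Fock equivalent, and let $\{\theta_x\}$ be a vacuum preserving Fock isomorphism between them. Identify $\Gamma(\clk_{xy})$ with $\Gamma(\clk_x)\otimes\Gamma(\clk_y)$ by means of $\clk_{xy}=\clk_x\oplus V_x\clk_y$, and similarly for $V'$. The unitaries $\theta_{xy}$ and $\theta_x\otimes\theta_y$ implement the same isomorphism, and both preserve the vacuum. Hence
\begin{equation}
\label{product}
\theta_{xy}=\theta_x\otimes\theta_y .
\end{equation}
We now use the standard passage from an isomorphism of product systems to a cocycle (compare \cite{Arveson}). Define a unitary
\[
J_x:\Gamma(\clk_x)\otimes\Gamma(\clh)\to\Gamma(\clh),\qquad J_x\big(e(u)\otimes e(v)\big)=e(u+V_xv).
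\]
Then $\alpha_x(X)=J_x(1\otimes X)J_x^{*}$ and $J_{xy}=J_x(1\otimes J_y)$. Define $J'_x$ in the same way. The spaces $\Gamma(\clh)$ and $\Gamma(\clh')$ are separable and infinite dimensional, so there is a unitary $Z:\Gamma(\clh)\to\Gamma(\clh')$. Put
\[
U_x:=Z^{*}J'_x(\theta_x\otimes Z)J_x^{*}.
\]
The second relation in Eq.~\ref{cocycle} is immediate. By Eq.~\ref{product},
\[
ZU_x\alpha_x(U_y)=J'_x(\theta_x\otimes ZU_y)J_x^{*}=J'_{xy}(\theta_x\otimes\theta_y\otimes Z)J_{xy}^{*}=ZU_{xy}.
\]
So $(2)$ holds. This proves the last sentence of the theorem.

Finally, let $P$ be Ore, let $V$ and $V'$ be pure, and assume $(2)$. We have just seen that there are vacuum preserving unitaries $\theta_x$ satisfying Eq.~\ref{product}. In particular, $\theta_{xy}$ extends $\theta_x$. The subspaces $\Gamma(\clk_x)\subset\Gamma(\clh)$ are directed by the Ore condition, and their union is dense by purity. The same holds for $V'$. So the $\theta_x$ extend to a single unitary $\theta:\Gamma(\clh)\to\Gamma(\clh')$.

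Eq.~\ref{product} says that $\theta J_x=J'_x(\theta_x\otimes\theta)$ on $\Gamma(\clk_x)\otimes\Gamma(\clk_y)$ for every $y$. This identity therefore holds everywhere, and $\Ad(\theta)\circ\alpha_x=\alpha'_x\circ\Ad(\theta)$. Thus $(2)$ implies $(1)$. The converse is trivial. \hfill $\Box$

\begin{rmrk}
\rm Let $S$ be the unilateral shift on $\ell^{2}(\mathbb{N})$.
\begin{enumerate}
\item[(1)] The Ore condition cannot simply be dropped from the implication $(2)\Rightarrow(1)$. The pairs $(S,S)$ and $(S,S^{2})$ define pure representations of the free semigroup on two generators. Their CCR flows are not conjugate, since the generators act identically in only one of them. They are cocycle conjugate, since $\alpha_S$ and $\alpha_{S^{2}}$ both have infinite multiplicity and a cocycle may be prescribed freely on the generators.
\item[(2)] For a unitary $u$, the pair $(S\otimes 1,1\otimes u)$ is a pure representation of $\mathbb{N}^{2}$ with no continuous part. The CCR flows obtained from $u$ and $u'$ are cocycle conjugate exactly when $\Gamma(u)$ and $\Gamma(u')$ are unitarily equivalent.
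\item[(3)] Range projections commute on the sum of the atoms. So an irreducible pure representation of an Ore semigroup whose range projections do not all commute has no atoms, and its CCR flow determines it among all pure representations. An example over $\mathbb{N}^{2}$ is the pair
\[
(1\otimes u)(1\otimes p^{\perp}+S\otimes p),\qquad (1\otimes p+S\otimes p^{\perp})(1\otimes u^{*}),
\]
where $p$ is a projection and $u$ a unitary on $\mathbb{C}^{2}$ such that $p$ and $upu^{*}$ do not commute.
\end{enumerate}
\end{rmrk}

\section{Injectivity of the CCR functor}

We begin with a well known construction. Let $P$ be a subsemigroup with non-empty interior of a topological group $G=P^{-1}P$, and let $V$ be strongly continuous. For $g=x^{-1}y$ with $x,y\in P$, put $\widehat{V}_g:=V_x^{*}V_y$. This operator is unchanged when $(x,y)$ is replaced by $(ax,ay)$ with $a\in P$. Any two expressions for $g$ have a common replacement of this kind, because $G=P^{-1}P$. So $\widehat{V}_g$ is well defined. We can also arrange that $y$ is an interior point of $P$. Then $\widehat{V}_h=V_x^{*}V_{xh}$ for $h$ near $g$, so $\widehat{V}$ is strongly continuous on $G$. For $x\in P$, we have $\widehat{V}_x=V_x$ and $\widehat{V}_{x^{-1}}=V_x^{*}$.

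\begin{lmma}
\label{connected}
With this notation, suppose that $V$ is pure and that $P$ meets every connected component of $G$. Then there is no unit vector $\xi$ with $\|\widehat{V}_g\xi\|\in\{0,1\}$ for a dense set of $g\in G$.
\end{lmma}
\textit{Proof.} For such a vector, $g\mapsto\|\widehat{V}_g\xi\|$ is continuous, takes values in $\{0,1\}$, and equals $1$ on $P$. Hence it is identically $1$. So $\|V_x^{*}\xi\|=1$, that is $\xi\in V_x\clh$, for all $x\in P$. This contradicts purity. \hfill $\Box$

\medskip
\textit{Proof of Theorem \ref{criterion}.} Theorem \ref{main} shows that $(2)$ implies $(1)$.

Let $V$ be strongly continuous and pure, and let $\clx$ be the countable set of labels of its atoms. By Lemma \ref{atoms}, $P$ acts on $\clx$ by the injections $\chi\mapsto x\chi$. For a unit vector $\xi\in\clh_\chi$, the vector $V_x\xi\in\clh_{x\chi}$ depends continuously on $x$. Since distinct atoms are orthogonal, the orbit maps are locally constant. A label in $\bigcap_xx\clx$ would give an atom contained in $\bigcap_xV_x\clh$. Hence $\bigcap_xx\clx=\emptyset$. If $(3)$ holds, this forces $\clx=\emptyset$. So $(3)$ implies $(2)$.

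Suppose $(3)$ fails for an action on a set $\Sigma$, and let $\Sigma_\infty:=\bigcap_xx\Sigma$. If $xp\in\Sigma_\infty$, then $xp\in xy\Sigma$ for all $y$, and so $p\in\Sigma_\infty$. Thus the non-empty set $\Sigma\setminus\Sigma_\infty$ is invariant. The representation of $P$ on $\ell^{2}(\Sigma\setminus\Sigma_\infty)$ is strongly continuous and pure, and each basis vector lies in an atom. Let $\clx$ be its set of labels.

By the previous paragraph but one, the representation $V^{0}$ of $P$ on $\ell^{2}(\clx)$ is also strongly continuous and pure. Lemma \ref{atoms} shows that $x^{*}\in\chi$ if and only if $\chi\in x\clx$. By induction on the length of $w$, we get $V^{0}(w)\delta_\chi=\delta_{w\chi}$ for $w\in\chi$, and $V^{0}(w)\delta_\chi=0$ otherwise. So the atoms of $V^{0}$ are the lines $\mathbb{C}\delta_\chi$, and their isotropy representations are trivial. The atoms of $V^{0}\oplus V^{0}$ have the same labels and trivial isotropy representations, but have dimension $2$. The two representations are therefore not unitarily equivalent. They are Fock equivalent, since $\Gamma(\mathbb{C})$ and $\Gamma(\mathbb{C}^{2})$ have the same dimension. By Theorem \ref{main}, $(1)$ fails. This proves the equivalence of the three conditions.

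If $P$ is connected, then locally constant orbit maps are constant. So $x(xp)=xp$, and $xp=p$ by injectivity. Thus $(3)$ holds.

Now let $P\subset G$ be as in the last sentence of the theorem. If $P$ meets every component, then $(2)$ holds by Lemma \ref{connected}. Suppose it does not, and let $G^{\circ}$ be the identity component. The image $P_1$ of $P$ in $G/G^{\circ}$ is a proper subsemigroup with non-empty interior $\Omega$. It is not dense. Otherwise $\Omega^{-1}g$ would meet $P_1$ for every $g\in G/G^{\circ}$, and $P_1$ would be the whole group.

By van Dantzig's theorem, the open subgroups of $G/G^{\circ}$ form a neighbourhood base at the identity. So $PL\neq G$ for some open subgroup $L$ of $G$. The semigroup $P$ acts on the countable set $PL/L$ by injections, with locally constant orbit maps. If it acted by bijections, this set would be invariant under $PP^{-1}=G$, contradicting $PL\neq G$. So $(3)$ fails. \hfill $\Box$

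\medskip
\textit{Proof of Theorem \ref{modules}.} Let $A$ be a $P$-module and let $V=V^{(A,k)}$. Since $A+Int(P)\subset Int(A)$ and $0$ is a limit of interior points of $P$, the set $A$ is the closure of its interior. Hence two modules which agree almost everywhere are equal. The open sets $Int(A)-x$, $x\in P$, form a directed cover of $G$. So do the open sets $G\setminus(A+x)$, because $A\neq G$. The second cover shows that $V$ is pure, so Theorem \ref{main} applies.

Give the letters the degrees $\deg x=x$ and $\deg x^{*}=-x$, and extend additively to words. For $w=t_n\cdots t_1$, the operator $V(w)$ is multiplication by the indicator function of
\[
A_w:=A\cap\bigcap_{m=1}^{n}\big(A-\deg(t_m\cdots t_1)\big),
\]
followed by translation by $\deg w$. In particular, $\widehat{V}_g^{*}\widehat{V}_g$ is multiplication by $p\mapsto 1_A(p+g)$.

Choose real functions $\varphi_n\in C_c(G)$ which span a dense subspace of $L^{1}(G)$. The operator $\int\varphi_n(g)\widehat{V}_g^{*}\widehat{V}_g\,dg$ is multiplication by the $n$-th coordinate of the continuous map
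\[
\iota_A:A\to\mathbb{R}^{\mathbb{N}},\qquad \iota_A(p):=\Big(\int_{A-p}\varphi_n\Big)_{n}.
\]
For modules $A$ and $B$, we have $\iota_A(p)=\iota_B(q)$ if and only if $A-p=B-q$. So the fibres of $\iota_A$ are cosets of the closed subgroup $G_A$.

\textit{Case 1: $G_{A_1}$ is not open.} Then $G_{A_1}$ is a null set. A vector in an atom of $V^{(A_1,k_1)}$ is a joint eigenvector of the operators above, so it is supported on one fibre. Hence there are no atoms. If the flows are cocycle conjugate, Theorem \ref{main} shows that $V^{(A_1,k_1)}$ and $V^{(A_2,k_2)}$ are unitarily equivalent. The joint spectral measures of the two sequences of multiplication operators are then unitarily equivalent. They are concentrated on the $\sigma$-compact sets $\iota_{A_1}(A_1)$ and $\iota_{A_2}(A_2)$, which must therefore meet. So $A_2$ is a translate of $A_1$.

To recover the multiplicity, we use the fact from \cite{AS} that the commutant $M$ of the von Neumann algebra generated by $V^{(A,1)}$ is abelian. Here is a proof in our generality by dilation (compare \cite{SS}). Let $\lambda$ be the regular representation of $G$, and let $R\in M$. The operators $\lambda_{-x}R\lambda_x$ on $L^{2}(A-x)$, $x\in P$, are compatible with one another. They define an operator on $L^{2}(G)$ which extends $R$ and commutes with $\lambda$. Such operators are Fourier multipliers, so $M$ is abelian. The commutant for $V^{(A,k)}$ is $M\otimes B(\mathbb{C}^{k})$, which is homogeneous of type $\mathrm{I}_k$. Hence $k_1=k_2$. The converse is clear, since translating a module gives a unitarily equivalent representation.

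\textit{Case 2: $G_{A_1}$ is open.} Write $A=A_1$ and $L=G_A$. Each $A_w$ is a union of cosets of $L$. For $p\in A$, the space $L^{2}(p+L)\otimes\mathbb{C}^{k}$ therefore lies in the atom with label $\chi_p:=\{w:p\in A_w\}$. This label determines $A-p$, because $y^{*}x\in\chi_p$ if and only if $x-y\in A-p$. So these spaces are exactly the atoms, and the continuous part is zero. The set $L_{\chi_p}$ consists of the words in $\chi_p$ whose degree lies in $L$, and they act by translation.

If the flows are cocycle conjugate, then $V^{(A_2,k_2)}$ has an atom with label $\chi_p$. By the first step of Case 1, $G_{A_2}$ is open. Comparing labels gives $A_1-p=A_2-q$ for some $q\in A_2$.

For the converse, it suffices to show that $\Gamma(k\lambda_L)$ does not depend on $k$ up to unitary equivalence, where $\lambda_L$ is the regular representation of $L$. For $n\geq 1$, the $n$-th symmetric power of $k\lambda_L$ is contained in $(k\lambda_L)^{\otimes n}$, which is a multiple of $\lambda_L$. It also contains $\lambda_L$. To see this, take a vector $f$ in one copy of $L^{2}(L)$ whose Fourier transform vanishes nowhere. The spectral measure of $f^{\otimes n}$ is the $n$-fold convolution of $|\hat{f}|^{2}d\gamma$, which is equivalent to the Haar measure of the dual of $L$. By the Schr\"oder--Bernstein theorem, $\Gamma(k\lambda_L)\cong 1\oplus\infty\lambda_L$ for every $k$. \hfill $\Box$

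\medskip
\textit{Proof of Theorem \ref{finitely many}.} Suppose $S-S$ is dense. Then $S$ contains a basis of $\mathbb{R}^{d}$, whose sum $a\in S$ is an interior point of $P$. For every $x\in P$ we have $na-x\in P$ for large $n$. So the restrictions of $V$ and $V'$ to $S$ are pure. For $g\in S-S$, the operator $\widehat{V}_g$ is given by a word in the letters of $S$. By Lemma \ref{connected}, the restrictions have no atoms. Theorem \ref{main}, applied to $S$, gives a unitary which intertwines them. This unitary intertwines $\widehat{V}_g$ and $\widehat{V'}_g$ for $g\in S-S$, and by continuity for all $g$. This proves $(1)$.

Suppose $S-S$ is not dense. Then there is a non-zero linear functional $\mu$ with $\mu(S)\subset\mathbb{Z}$. Since $P$ is pointed and $d\geq 2$, there are $c>0$ and a linear functional $\nu$, not proportional to $\mu$, with $\nu(x)\geq c\|x\|$ on $P$. Choose $v$ with $\mu(v)=0$ and $\nu(v)=1$, and choose $\epsilon>0$ with $2\pi\epsilon\|\mu\|\leq c$. The sets
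\[
A:=\{p:\nu(p)\geq 0\},\qquad B:=\{p:\nu(p)\geq\epsilon\sin(2\pi\mu(p))\}
\]
are $P$-modules, and only the first is a half-space. The shear $p\mapsto p+\epsilon\sin(2\pi\mu(p))v$ preserves Lebesgue measure, maps $A$ onto $B$, and commutes with translations by $S$. So $V^{(A,1)}$ and $V^{(B,1)}$ have unitarily equivalent restrictions to $S$. This proves $(2)$.

A group generated by $d$ vectors is a lattice or lies in a hyperplane, so it is not dense. On the other hand, let $a_1,\ldots,a_d\in P$ be a basis. Let $a_0=\sum t_ia_i$, where $t_i>0$ and $1,t_1,\ldots,t_d$ are linearly independent over $\mathbb{Q}$. By Kronecker's theorem, $a_0,\ldots,a_d$ generate a dense subgroup of $\mathbb{R}^{d}$. \hfill $\Box$

\end{document}
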